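\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\pf}{\noindent{\bf Proof. }}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\begin{document}

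\title{The functionals of a semimartingale which can be estimated
from high frequency observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} One path of a real semimartingale $X$ is
observed on a finite subset of $[0,1]$ whose mesh goes to $0$. We give
necessary and sufficient conditions for the existence of consistent
estimators. In an arbitrary volatility model with unrestricted drift and
jumps, a function of the characteristics $(B,C,\nu)$ can be estimated if and
only if it depends on $C$ alone and is of the first Baire class as a function
of the quadratic variation. We also obtain the criteria for It\^o
semimartingales, for every bound on the jump activity, and a criterion for
arbitrary Borel functionals of the path. Over all semimartingales,
$\sum|\De X_t|^r$ can be estimated only when $r>2$, and $\int c_t^{r/2}dt$
only when $r<2$. Realized power variations succeed in both ranges, and no
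estimator at all separates $C$ from the jumps.

\smallskip
\noindent AMS classification: 60G48, 62M09, 62G20, 26A21

\noindent Keywords: Semimartingale, power variation, quadratic variation,
consistent estimation, Baire class.}

\section{Introduction}

Suppose that one path of a semimartingale $X$, with characteristics
$(B,C,\nu)$, is recorded at finitely many times in $[0,1]$, and that these
times become dense. The first task of the statistician is to find a function
of the data which converges to the feature of $X$ under study.

The standard tools are the realized variations $\sum_if(\De_iX)$, where the
$\De_iX$ are the observed increments. For every semimartingale they converge
to $[X,X]_1$ if $f(x)=x^2$, and to $\sum|\De X_t|^r$ if $f(x)=|x|^r$ with
$r>2$, see L\'epingle \cite{L}. Jacod \cite{J} treats general test functions.
When the characteristics are absolutely continuous with locally bounded
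densities, and $c_t=dC_t/dt$ is c\`adl\`ag, he also obtains
$\int c_t^{r/2}dt$ for $r<2$ by normalization, and $C_1$ by the truncation of
Mancini \cite{Ma}. Under further assumptions one can reach some features of
$\nu$, such as the Blumenthal--Getoor index \cite{AJ09}.

These are sufficient conditions. They do not say whether an assumption is
needed by the problem or only by the estimator, nor what else could be
estimated. Identifiability does not decide the matter. The process $C$, or the
Blumenthal--Getoor index of a L\'evy process, is a function of the path, and
so an {\em iterated} limit of functions of the data. A consistent estimator
has to be a {\em single} limit.

The aim of this paper is to determine the quantities for which such a limit
exists. We prove the following.

\smallskip
\noindent$\bullet$ Let $C$ range over an arbitrary set, and leave $B$ and $\nu$
free. A function of $(B,C,\nu)$ is estimable if and only if it depends only on
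$C$ and is a pointwise limit of weakly continuous functions of the measure
$d[X,X]$. The realized quadratic variation process is then enough to estimate
it (Theorem \ref{T1}).

\noindent$\bullet$ For It\^o semimartingales with non-degenerate volatility it
is again only $C$ which can be estimated, and we give the exact criterion for
each bound on the jump activity (Theorem \ref{T2}). For L\'evy processes with
$c>0$, the estimable parameters are the right-continuous functions of $c$.

\noindent$\bullet$ An arbitrary bounded Borel functional of the path can be
estimated over all semimartingales, by statistics which are continuous in the
observed values, if and only if its first two moments are of the first Baire
class as functions of the law of $X$ (Theorem \ref{T3}).

\noindent$\bullet$ Over all semimartingales, the realized power variations
estimate $\sum|\De X_t|^r$ and $\int c_t^{r/2}dt$ for every $r$ for which
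anything does, and $C_1$ cannot be estimated (Theorem \ref{T4}).

\smallskip
The closest earlier work on semimartingales is by A\"it-Sahalia and Jacod. In
\cite{AJ12} they determine which successive activity indices are identifiable.
In \cite{AJ18} they study identifiability and estimation without the It\^o
property, and test this property under additional assumptions. Neumann and
Reiss \cite{NR} and Jacod and Reiss \cite{JR} give negative results on the
volatility. Those concern {\em uniform} consistency and uniform rates, whereas
here, as in \cite{J}, the process is fixed when the mesh goes to $0$.

For i.i.d.\ samples, topological criteria for consistency go back to Le Cam
and Schwartz \cite{LS} and Dembo and Peres \cite{DP}; see Boeken, Skapinakis,
Genin and Mooij \cite{BSGM} for a recent general version. Our use of Baire's
theorem for the necessary conditions comes from this literature. Its
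sufficient conditions rely on the empirical measure and do not apply here. A
single path does not reveal its law, our targets are random, and the realized
quadratic variation of a general semimartingale has no universal rate of
convergence. We use two substitutes. One is a new property of the error of the
realized quadratic variation: it stays, with high probability, in a compact
set of purely atomic measures (Proposition \ref{P1}). The other is a convexity
argument, adapted from Odell and Rosenthal \cite{OR}, which turns information
on laws into a pathwise estimator. Finally, the fact that only $C$ can be
estimated is analogous to the theorem of Ornstein and Weiss \cite{OW} that
entropy is the only finitely observable invariant of ergodic processes.

We work in dimension $1$. The general estimators below are designed to prove
existence, and we make no claim about their efficiency. Section \ref{secR}
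contains the notation, the assumptions and the results, and the remaining
sections contain the proofs.

\section{Notation, assumptions, results}\label{secR}

\subsection{Some general notation.}

A {\em grid} is a set $\pi=\{t_0<\dots<t_N=1\}\subset[0,1]$. We write
$$I_i=(t_{i-1},t_i],\qquad \de_i=t_i-t_{i-1},\qquad
\De_iX=X_{t_i}-X_{t_{i-1}},\qquad |\pi|=\max(t_0,\de_1,\dots,\de_N).$$
A {\em scheme} is a sequence of grids $\pi_n$ with $|\pi_n|\to0$. An {\em
estimator} is a Borel function $T(\pi,(X_t)_{t\in\pi})$ of the observation
times and the observed values. When the scheme is fixed, its value on $\pi_n$
is written $T_n(X)$.

A {\em model} is a class of semimartingales on $[0,1]$, each defined on its
own stochastic basis. Suppose that a variable $\te(X)$ is attached to each $X$
in the model. We say that

\noindent$\bullet$ $T$ is {\em consistent along} $(\pi_n)$ if
$T_n(X)\to\te(X)$ in probability for each $X$ in the model;

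\noindent$\bullet$ $\te$ is {\em estimable} if there is an estimator which is
consistent along every scheme;

\noindent$\bullet$ $\te$ is {\em nowhere estimable} if no estimator is
consistent along any scheme.

\noindent The variables $\te$ and $T$ may take values in $[-\infty,\infty]$.
In the general statements we identify this interval with $[0,1]$ by a
homeomorphism.

Functions of finite variation are identified with signed measures. For a
signed measure $h$ on $[0,1]$, $v(h)$ is its total variation, and
$$\|h\|=|h([0,1])|+\int_0^1|h([0,t])|\,dt.$$
The sets $\{h:v(h)\leq L\}$ are compact for this norm. On the set $\cM$ of
finite positive measures it gives the weak topology, which is Polish. The
atomless part of $\mu\in\cM$ is $\mu^c$, and $\ep_t$ is the Dirac mass at $t$.

A $[0,1]$-valued function on a metric space is {\em of class $1$} if it is the
pointwise limit of a sequence of continuous functions. We use the following
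classical facts, see \cite[Section 24]{K}.

\smallskip
\noindent(B1) A function is of class $1$ if and only if the inverse images of
open sets are $F_\sigma$. Hence it suffices to check the property on each of
countably many closed sets which cover the space. Also, if the function is of
class $1$ and $\ep>0$, the space is covered by countably many closed sets on
each of which the function is within $\ep$ of a constant.

\noindent(B2) On a Polish space, the continuity points of a function of class
$1$ form a dense $G_\delta$. Conversely, a function is of class $1$ if its
restriction to each non-empty closed set has a continuity point.

\smallskip
We put $\phi_s(x)=1\wedge|x|^s$ for $s>0$ and $\phi_0(x)=1_{\{x\neq0\}}$. The
$r$th absolute moment of the standard normal law is $m_r$. The constant $K$
may vary and may depend on $X$, but never on the grid.

\subsection{The assumptions.}

Characteristics are relative to $\ka(x)=x1_{\{|x|\leq1\}}$, see \cite{JS}. We
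denote by $Q$ the random measure $d[X,X]$, with $[X,X]_0=0$, so that $Q^c=C$.
The density of the absolutely continuous part of $C$ is $c$. The realized
quadratic variation is the measure
$$Q^\pi=\sum_{i=1}^N(\De_iX)^2\,\ep_{t_i},$$
and $\|Q^\pi-Q\|\to0$ in probability as $|\pi|\to0$.

By a {\em PII} we mean a semimartingale which starts at $0$ and has
deterministic characteristics, and a {\em triplet} is the characteristics of a
PII. For any semimartingale, $(B,C,\nu)(\omega)$ is a triplet for almost all
$\omega$ (\cite{JS}, II.2.9 and II.5.2). A {\em function of the
characteristics} is an arbitrary function $\te$ of triplets.

\medskip
\noindent{\bf Hypothesis (V-$\cC$):} We have $C\in\cC$ almost surely. \qed

\medskip
Here $\cC$ is any set of atomless measures in $\cM$; no measurability is
required. We write $\cS(\cC)$ for the corresponding model, and $\cS$ for the
model of all semimartingales. In the next hypothesis $s\in[0,2]$.

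\medskip
\noindent{\bf Hypothesis (H-$s$):} We have $dB_t=b_tdt$, $dC_t=c_tdt$ and
$\nu(dt,dx)=dt\,F_t(dx)$, and almost all paths of $b_t$, $c_t$, $1/c_t$ and
$F_t(\phi_s)$ are bounded. \qed

\medskip
Hypothesis (H-$2$) is implied by (H) and (H') of \cite{J}. We write
$\cI_s(\cC)$ for the model defined by (H-$s$) and (V-$\cC$). It is then
understood that each member of $\cC$ has a density which is bounded, and
bounded away from $0$.

The last hypothesis is about a set $\cP$ of laws of semimartingales. We endow
the space $\D$ of c\`adl\`ag functions on $[0,1]$ with the distance
$$\rho(x,y)=\int_0^1\big(|x_t-y_t|\wedge1\big)\,dt+\big(|x_1-y_1|\wedge1\big),$$
and the laws on $\D$ with the associated weak topology. This is the topology
of Meyer and Zheng \cite{MZ}. The Borel sets of $\D$ are the usual ones.

\medskip
\noindent{\bf Hypothesis (G):} If $P\in\cP$ and $P'\ll P$, then $P'\in\cP$.
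Moreover there are compact sets $\cQ_1\subset\cQ_2\subset\dots\subset\cP$ such
that each $P\in\cP$ is absolutely continuous with respect to a countable
mixture of members of $\bigcup_m\cQ_m$. \qed

\medskip
By Lemma \ref{LG}, (G) holds for the set of {\em all} semimartingale laws. It
also holds for the set of laws which are absolutely continuous with respect to
the law of an It\^o semimartingale for which $b_t$, $c_t$ and $F_t(\phi_2)$
have bounded paths. Adding absolutely continuous laws to a model does not
change which functionals of the path are estimable.

\subsection{Functions of the characteristics.}

\begin{theo}\label{T1} Let $\te$ be a function of the characteristics, in the
model $\cS(\cC)$.

(i) Suppose that some estimator is consistent along some scheme. Then
$\te(B,C,\nu)=\Theta(C)$ does not depend on $(B,\nu)$. Moreover
$\Theta(C+E_m)\to\Theta(C)$ whenever $C$ and $C+E_m$ are in $\cC$ and
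$E_m\to0$ in $\cM$.

(ii) $\te$ is estimable if and only if $\te=\Theta(C)$ and the function
$\mu\mapsto\Theta(\mu^c)$ is of class $1$ on
$\cM(\cC)=\{\mu\in\cM:\mu^c\in\cC\}$. The estimator can then be taken to be a
function of $Q^\pi$ and $|\pi|$.

(iii) Suppose in (i) that there are numbers $v_n\to0$ such that the sequence
$(T_n(X)-\te(X))/v_n$ is tight for each $X$. Then, with $C$ and $E_m$ as in
(i), $\Theta(C+E_m)=\Theta(C)$ for all large $m$.
\end{theo}

For It\^o semimartingales we need one more space. Let $\cN$ be the set of
finite positive measures $\gamma(dt,dx)$ on $[0,1]^2$, with the weak topology,
and put $\gamma^0=\gamma(\cdot\times\{0\})$. One should think of $\gamma$ as
$C\otimes\ep_0+x^2\nu$, as in the L\'evy--Khintchine formula. Let $\cN(\cC)$
be the set of all $\gamma$ such that $\gamma^0\in\cC$ and such that
$\gamma(\cdot\times[0,1])$ has a bounded density.

\begin{theo}\label{T2} A function $\te$ of the characteristics is estimable in
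$\cI_s(\cC)$ if and only if $\te=\Theta(C)$ and

(a) when $s<2$: $\Theta$ is of class $1$ on $\cC$;

(b) when $s=2$: $\gamma\mapsto\Theta(\gamma^0)$ is of class $1$ on $\cN(\cC)$.

\noindent Otherwise it is nowhere estimable.
\end{theo}

\begin{cor}\label{C1} In the model of all L\'evy processes with $c>0$, a
parameter $\te(b,c,F)$ is estimable if it is a right-continuous function of
$c$ alone, and is nowhere estimable otherwise.
\end{cor}

\begin{rem}\rm No non-constant function of $\nu$ is estimable in any of these
models, even if it can be read off the full path. This applies to the
Blumenthal--Getoor index. Thus the structural assumptions on the small jumps
made in \cite{AJ09} and \cite{AJ12} cannot simply be dropped, whatever the
estimator. \qed
\end{rem}

\begin{rem}\rm Inference in $\cS$ is one-sided, in a sense close to that of
Donoho \cite{Do}. Fix an atomless measure $C^0$. The set
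$\{\mu:\mu^c\geq C^0\}=\{\mu:\mu\geq C^0\}$ is closed, so one can decide
consistently whether $dC\geq dC^0$. By Theorem \ref{T1}-(i) one cannot decide
whether $dC\leq dC^0$, and in particular whether $C=0$. By (iii), a function
which increases strictly with $C$ has no rate of convergence in $\cS$. \qed
\end{rem}

\begin{rem}\rm Theorem \ref{T1} tells exactly in which volatility models
arbitrary jumps can be separated from the continuous part: the map
$\mu\mapsto\mu^c([0,1])$ must be of class $1$ on $\cM(\cC)$. For example,
$$\Phi_k(\mu)=k\int_\R\Big(\mu([t,t+1/k])\wedge\frac1{\log k}\Big)\,dt$$
is continuous, increasing, subadditive and at most $\mu([0,1])$. It tends to
$0$ if $\mu$ has finite support, and it equals $\mu([0,1])$ for large $k$ if
$\mu$ has a H\"older distribution function. By approximation in total
variation, the criterion holds when $\cC$ consists of all measures which are
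absolutely continuous with respect to some such H\"older measure. \qed
\end{rem}

\subsection{Functionals of the path.}

An estimator is called {\em continuous} if, on each grid, it is continuous in
the observed values. Some such requirement is needed for general functionals,
since otherwise every Borel function of $X_1$ would be estimable. It plays the
role of finite precision in \cite{BSGM}.

\begin{theo}\label{T3} Assume (G), and let $\te:\D\to[0,1]$ be Borel. The
following are equivalent.

(a) $\te$ is estimable on $\cP$ by a continuous estimator.

(b) The maps $P\mapsto\E_P(\te)$ and $P\mapsto\E_P(\te^2)$ are of class $1$ on
$\cP$.

(c) The restriction of $P\mapsto P\circ\te^{-1}$ to each non-empty compact
subset of $\cP$ has a continuity point.
\end{theo}

\begin{rem}\rm Condition (b) holds as soon as the two moments can be estimated
consistently, by continuous statistics, from i.i.d.\ copies of the {\em whole}
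path. Indeed, the expectations of such statistics are continuous in $P$. So if
the law of $\te$ can be learned in this way from infinitely many complete
paths, its realized value can be learned from one discretely sampled path.
\qed
\end{rem}

\begin{rem}\rm The necessity of the class $1$ conditions in Theorems \ref{T1}
and \ref{T3} uses consistency along the shifted regular grids (\ref{shift}).
All the other negative statements of the paper hold for each single scheme. We
have no criterion for general functionals of the path when (G) fails. \qed
\end{rem}

\subsection{Realized variations.}

\begin{theo}\label{T4} Consider the model $\cS$ of all semimartingales.

(i) If $0<r<2$, then $\sum_i\de_i^{1-r/2}|\De_iX|^r\to m_r\int_0^1c_t^{r/2}dt$
in probability as $|\pi|\to0$.

(ii) The following are nowhere estimable: $C_1$; $\int_0^1c_t^{r/2}dt$ for
$r\geq2$; $\sum_t|\De X_t|^r$ for $0<r\leq2$; the indicator of the continuity
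of $X$; the indicator of the absolute continuity of $C$.

(iii) Let $f$ and $g$ be continuous, with finite limits
$\alpha=\lim_{x\to0}f(x)/x^2$ and $\beta=\lim_{x\to\infty}g(x)/x$, and let
$a\in\R$. Then
$$aC_1+\int_0^1g(c_t)\,dt+\sum_{t\leq1}f(\De X_t)$$
is estimable if $\alpha=a$ and $\beta=0$, and is nowhere estimable otherwise.

(iv) Fix a scheme, and an estimator of $C_1$ which is consistent for all
continuous Gaussian martingales. Then it is inconsistent for the sum of a
Brownian motion and some independent compound Poisson process with centered
normal jumps and a smooth deterministic intensity.
\end{theo}

Part (i) is an easy extension of \cite[Theorem 2.4]{J}. Together with
L\'epingle's theorem, it shows that the ranges of $r$ in (ii) are exact. Part
(iv) shows that the obstruction does not come from irregular or very active
jumps.

\section{Theorem \ref{T1}}

\subsection{Proof of (i) and (iii).}

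Let $T$ be consistent along $(\pi_n)$. If $Y$ is a PII in the model, $T_n(Y)$
converges in probability to the constant $\te(Y)$. Hence, in any model,
\begin{equation}\label{ns}
\mbox{$\te(Y)=\te(Y')$ for two PIIs whose laws are not mutually singular.}
\end{equation}

\begin{lem}\label{L1} Let $Y\in\cS(\cC)$ be a PII for a filtration $(\cF_t)$.
Let $\Pi\subset(0,1]$ be finite and $X=Y+\sum_{t\in\Pi}\xi_t1_{[t,1]}$, where
$\xi_t$ is $\cF_t$-measurable. Then $T_n(X)\to\te(Y)$ in probability.
\end{lem}

\pf We have $X\in\cS(\cC)$. Its characteristics differ from those of $Y$ only
through $\nu(\{t\}\times\cdot)$ and $\De B_t$ for $t\in\Pi$. So it suffices to
show that $\te$ takes the same value at two triplets related in this way. The
two associated PIIs differ only in the laws of their jumps at the times
$t\in\Pi$, and these jumps are independent of each other and of the rest of
the path. Both PIIs are absolutely continuous with respect to the PII obtained
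by averaging the two jump laws at each $t\in\Pi$. Now apply (\ref{ns}) twice.
\qed

\begin{lem}\label{L2} Let $Y,Z^1,Z^2,\dots$ be independent PIIs, with $Y$ and
all $Y+Z^m$ in $\cS(\cC)$. Suppose that $Z^m=M^m+A^m$, where $M^m$ is a
square-integrable martingale, $A^m$ is deterministic, both start at $0$, and
$$d_m:=\E((M^m_1)^2)^{1/2}+v(A^m)\to0.$$
Then $\te(Y+Z^m)\to\te(Y)$.
\end{lem}

\pf If not, we may assume that $|\te(Y+Z^m)-\te(Y)|>3\ep$ for all $m$ and some
$\ep>0$. We will construct a process $X$ in the model for which $T_n(X)$
oscillates. For a finite set $\Pi$, let $Z^\Pi_t$ be the value of $Z$ at the
last point of $\Pi\cup\{0\}$ in $[0,t]$.

Put $X^0=Y$ and $n'_0=m_0=0$. Suppose that $X^{k-1}$ is the sum of $Y$ and of
a step process with finitely many deterministic jump times, adapted to the
filtration generated by $Y$ and all the $Z^m$. By Lemma \ref{L1} there is
$n_k>n'_{k-1}$ with
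\begin{equation}\label{h1}
\PP\big(|T_{n_k}(X^{k-1})-\te(Y)|>\ep\big)\leq1/k.
\end{equation}
Set $\Pi_k=\bigcup_{n\leq n_k}\pi_n$. Choose $m_k>m_{k-1}$ with
$d_{m_k}\,{\rm card}(\Pi_k)\leq2^{-k}$, and set
$$\widetilde X^k=X^{k-1}+Z^{m_k}-(Z^{m_k})^{\Pi_k}.$$
Lemma \ref{L1}, applied to $Y+Z^{m_k}$, gives $n'_k>n_k$ with
\begin{equation}\label{h2}
\PP\big(|T_{n'_k}(\widetilde X^k)-\te(Y+Z^{m_k})|>\ep\big)\leq1/k.
\end{equation}
We complete the induction by setting
$$\Pi'_k=\bigcup_{n\leq n'_k}\pi_n,\qquad
S^k=(Z^{m_k})^{\Pi'_k}-(Z^{m_k})^{\Pi_k},\qquad X^k=X^{k-1}+S^k.$$

Now use the smaller filtration generated by $Y$ and the discretized processes
$(Z^{m_k})^{\Pi'_k}$. In it, the $(M^{m_k})^{\Pi'_k}$ are purely discontinuous
martingales with summable $L^2$ norms. The processes $(A^{m_k})^{\Pi'_k}$ and
$(Z^{m_k})^{\Pi_k}$ are adapted, because $\Pi_k\subset\Pi'_k$, and each has
expected variation at most $2^{-k}$. Therefore $X=Y+\sum_kS^k$ is a
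semimartingale with the same second characteristic as $Y$, and
$X\in\cS(\cC)$.

We have $S^k=0$ on $\Pi_k$, and $X^k=\widetilde X^k$ on $\Pi'_k$. Hence
$X=X^{k-1}$ on $\pi_{n_k}$ and $X=\widetilde X^k$ on $\pi_{n'_k}$. By
(\ref{h1}) and (\ref{h2}), $|T_{n_k}(X)-T_{n'_k}(X)|>\ep$ with probability at
least $1-2/k$. This contradicts consistency. \qed

\medskip
We now prove (i), beginning with the drift. Let $Y$ be a PII in the model, and
let $A$ be deterministic, continuous and increasing with $A_0=0$. Let $N^m$ be
independent Poisson processes with mean functions $mA$, independent of $Y$,
and put $Z^m=\pm(A-N^m/m)$. Then $d_m^2=A_1/m\to0$. Since $N^m\equiv0$ with
positive probability, (\ref{ns}) gives $\te(Y+Z^m)=\te(Y\pm A)$. By Lemma
\ref{L2}, $\te(Y\pm A)=\te(Y)$. Thus $\te$ is unchanged when a continuous
deterministic function of finite variation is added to a PII.

Next, let $Y$ be the PII with triplet $(B,C,\nu)$. Let $s_1,s_2,\dots$ be its
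fixed times of discontinuity and $\xi_j=\De Y_{s_j}$. By \cite[II.4 and
II.5]{JS} we have a decomposition into independent terms
$$Y=G+Y'+\sum_j\xi_j1_{[s_j,1]}.$$
Here $G$ is the Gaussian martingale with triplet $(0,C,0)$, $Y'$ is a PII
which is continuous in probability and has no Gaussian part, and
$$\sum_j\Big(\PP(|\xi_j|>1)+|\E(\ka(\xi_j))|+\E(\ka(\xi_j)^2)\Big)<\infty.$$
Let $Z^m$ be the compensated sum of the jumps of $Y'$ of size at most $1/m$,
plus $\sum_{j>m}\ka(\xi_j)1_{[s_j,1]}$. Then $d_m\to0$. For large $m$ the
following event has positive probability: $Y'$ has no jump of size bigger than
$1/m$, and $|\xi_j|\leq1$ for all $j>m$. On this event
$$Y=G+Z^m+D^m+\sum_{j\leq m}\xi_j1_{[s_j,1]},$$
with $D^m$ deterministic, continuous and of finite variation. By (\ref{ns}),
Lemma \ref{L1} and the invariance just proved, $\te(Y)=\te(G+Z^m)$. Lemma
\ref{L2}, applied to independent copies of the $Z^m$, gives $\te(Y)=\te(G)$.
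This is the first claim of (i). The second is Lemma \ref{L2} with $Y=G$ and
with $Z^m$ a continuous Gaussian martingale with bracket $E_m$.

For (iii), keep this last choice and suppose, after taking a subsequence, that
$\eta_m=|\Theta(C+E_m)-\Theta(C)|>0$ for all $m$. Repeat the construction of
Lemma \ref{L2}, with $n'_k$ so large that $v_{n'_k}\leq\eta_{m_k}/k$ and that
(\ref{h2}) holds with $\eta_{m_k}/2$ in place of $\ep$. The resulting process
has $\te(X)=\Theta(C)$ by (i), while $|T_{n'_k}(X)-\Theta(C)|\geq kv_{n'_k}/2$
with probability at least $1-1/k$. This contradicts tightness. \qed

\subsection{The error of the realized quadratic variation.}

We will use the following theorem several times, see \cite[Theorem IV.34]{P}.
For any semimartingale $X$ on $[0,1]$ there is an equivalent probability under
which
\begin{equation}\label{H2}
X=X_0+M+A,\quad\mbox{$M$ a martingale},\quad
\E\big(X_0^2+[M,M]_1+v(A)^2\big)<\infty.
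\end{equation}
Such a change of measure affects neither $Q$ nor $C$, and it preserves
convergence and boundedness in probability.

For an integer $L$, let $\cH_L$ be the set of all sums $h=\sum_{l\geq0}h_l$ of
signed measures on $[0,1]$ such that
\begin{equation}\label{HL}
\mbox{$h_l$ is carried by at most $4^lL$ points},\qquad
\|h_l\|\leq2^{-l/2}L,\qquad\sum_lv(h_l)\leq L.
\end{equation}
We discretize $Q$ by setting
$$\overline Q{}^\pi=Q([0,t_0])\,\ep_{t_0}+\sum_{i=1}^NQ(I_i)\,\ep_{t_i},
\qquad\mbox{so that}\quad\|\overline Q{}^\pi-Q\|\leq|\pi|\,Q([0,1]).$$

\begin{prop}\label{P1} Each $\cH_L$ is compact and consists of purely atomic
measures. For every semimartingale,
$$\lim_{L\to\infty}~\inf_\pi~\PP\big(Q^\pi-\overline Q{}^\pi\in\cH_L\big)=1.$$
\end{prop}

\pf The series $\sum h_l$ converges in total variation, so $h$ is purely
atomic. The measures with $v\leq L$ carried by at most $4^lL$ points form a
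compact set, and $v$ is lower semicontinuous. Hence the sequences $(h_l)$
which satisfy (\ref{HL}) form a compact set for the product topology. By the
second condition in (\ref{HL}) the sum is continuous on this set. So $\cH_L$
is compact.

For the last claim we may assume (\ref{H2}). Put $Y_t=X_{t-}-X_{t_{i-1}}$ on
$I_i$ and $Y=0$ on $[0,t_0]$. Integration by parts gives
$(\De_iX)^2-Q(I_i)=2\int_{I_i}Y\,dX$. Set
$$Y_i^*=\sup_{I_i}|Y|,\qquad D_i=(\De_i[M,M])^{1/2}+\int_{I_i}|dA|.$$
By (\ref{H2}) and Doob's inequality,
\begin{equation}\label{osc}
\E\Big(\sum_i\big((Y_i^*)^2+D_i^2\big)\Big)\leq K.
\end{equation}
We split the integrand according to its size:
$$Y^0=Y1_{\{|Y|>1/2\}},\qquad Y^l=Y1_{\{2^{-l-1}<|Y|\leq2^{-l}\}}\quad(l\geq1),
\qquad h_l=2\sum_i\Big(\int_{I_i}Y^l\,dX\Big)\ep_{t_i}.$$
We check the three conditions of (\ref{HL}) in turn.

First, $\int_{I_i}Y^ldX=0$ a.s.\ on $\{Y_i^*\leq2^{-l-1}\}$. So $h_l$ has at
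most $4^{l+1}\sum_i(Y^*_i)^2$ atoms.

Second, for $l\geq1$ we have $|Y^l|\leq2^{-l}$, and so
$$\E(\|h_l\|)\leq4\,\E\Big(\sup_t\Big|\int_0^tY^ldX\Big|\Big)\leq K2^{-l}.$$

Third,
$$\sum_{l\geq0}\sup_{I_i}|Y^l|\leq
Y_i^*+\sum_{l\geq1}2^{-l}1_{\{2^{-l}<2Y_i^*\}}\leq5Y_i^*.$$
The Davis inequality and (\ref{osc}) then yield
$$\E\Big(\sum_lv(h_l)\Big)\leq K\sum_{l,i}\E\Big(D_i\sup_{I_i}|Y^l|\Big)
\leq K\,\E\Big(\sum_iD_iY_i^*\Big)\leq K.$$

Finally add $-Q([0,t_0])\ep_{t_0}$ to $h_0$. By dominated convergence for
stochastic integrals, $Q^\pi-\overline Q{}^\pi=\sum_lh_l$. This measure is in
$\cH_L$ as soon as
$$1+4\sum_i(Y_i^*)^2+\sum_l\big(2^{l/2}\|h_l\|+v(h_l)\big)\leq L.$$
Since $\|h_0\|\leq2v(h_0)$, the left side has expectation at most $K$, and
Markov's inequality ends the proof. \qed

\subsection{A selection lemma.}

The next lemma uses the classical rule of choosing the first hypothesis in a
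list which is compatible with the data, as in \cite{Co} and \cite{DP}.

\begin{lem}\label{L3} Let $(S,d)$ be a separable metric space, $S_0\subset S$
and $\Phi:S_0\to[0,1]$. For $k\geq0$ and $j\geq1$, let $\Gamma_{k,j}\subset S$
be closed sets and $q_{k,j}\in[0,1]$, with $|\Phi-q_{k,j}|\leq2^{-k}$ on
$\Gamma_{k,j}\cap S_0$. There is a Borel function $\tau$ on $S\times(0,1]$
with the following property. If $\xi_n\to\xi$ in probability, $\xi\in S_0$
a.s., $a_n\to0$, and
\begin{equation}\label{sel}
\lim_{J\to\infty}~\liminf_n~
\PP\Big(\min_{j\leq J}d(\xi_n,\Gamma_{k,j})\leq a_n\Big)=1
\qquad\mbox{for each }k,
\end{equation}
then $\tau(\xi_n,a_n)\to\Phi(\xi)$ in probability.
\end{lem}

\pf Let $\tau_k(x,a)=q_{k,j}$ for the smallest $j$ with
$d(x,\Gamma_{k,j})\leq a$, and $\tau_k(x,a)=0$ if there is no such $j$. Since
$\Gamma_{k,j}$ is closed,
$\PP(d(\xi_n,\Gamma_{k,j})\leq a_n,\ \xi\notin\Gamma_{k,j})\to0$. Together
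with (\ref{sel}) this gives
$$\PP\big(|\tau_k(\xi_n,a_n)-\Phi(\xi)|\leq2^{-k}\big)\to1
\qquad\mbox{for each }k.$$
Let $\tau'_k$ be the point of $[-3\cdot2^{-k},3\cdot2^{-k}]$ nearest to
$\tau_k-\tau_{k-1}$, and put $\tau=\tau_0+\sum_{k\geq1}\tau'_k$. On the
intersection of the above events for $k\leq k_0$, the sum telescopes up to
$k_0$, and $|\tau(\xi_n,a_n)-\Phi(\xi)|\leq4\cdot2^{-k_0}$. \qed

\subsection{Proof of (ii).}

{\it Necessity.} Let $T$ be consistent along every scheme. By (i),
$\te=\Theta(C)$. Fix a purely atomic $\lambda\in\cM$ which charges every open
interval. With $W$ a Brownian motion, $X^\mu_t=W_{(\mu+\lambda)([0,t])}$ is a
Gaussian martingale with second characteristic $\mu^c$. For $u\in(0,1)$ put
\begin{equation}\label{shift}
\pi_n^u=\{(i+u)/n:\ 0\leq i<n\}\cup\{1\},
\end{equation}
and define
$$\Phi_n(\mu)=\int_0^1\E\Big(T\big(\pi_n^u,(X^\mu_t)_{t\in\pi_n^u}\big)\Big)du.$$
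Let $\mu_k\to\mu$. For all but countably many $u$, the measure $\mu$ has no
atom in $\pi_n^u\setminus\{1\}$. For those $u$ the covariance matrix of the
observations converges to a non-degenerate limit, so their law converges in
total variation. Hence $\Phi_n$ is continuous on $\cM$. By consistency and
bounded convergence, $\Phi_n(\mu)\to\Theta(\mu^c)$ on $\cM(\cC)$.

\smallskip
{\it Sufficiency.} Let $S$ be the space of finite signed measures,
$S_0=\cM(\cC)$ and $\Phi(\mu)=\Theta(\mu^c)$. Fix $k$. By (B1), and since
closed subsets of $\cM$ with bounded mass are compact, $S_0$ is covered by
compact sets $G_j\subset\cM$ such that $|\Phi-q_j|\leq2^{-k}$ on $G_j\cap S_0$
for some constants $q_j$.

The sets $G_j+\cH_L$ are compact. If $\mu=\mu'+h$ with $\mu\in S_0$,
$\mu'\in G_j$ and $h\in\cH_L$, then $\mu$ and $\mu'$ have the same atomless
part. Hence $\mu'\in S_0$ and $|\Phi(\mu)-q_j|=|\Phi(\mu')-q_j|\leq2^{-k}$. So
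in Lemma \ref{L3} we may take for $(\Gamma_{k,j})_j$ an enumeration of the
sets $G_j+\cH_L$.

Let $X\in\cS(\cC)$, so that $Q\in S_0$ a.s. We have
$d(Q^\pi,G_j+\cH_L)\leq|\pi|^{1/2}$ on the event
$$\{Q\in G_j\}\cap\{Q^\pi-\overline Q{}^\pi\in\cH_L\}\cap
\{Q([0,1])\leq|\pi|^{-1/2}\}.$$
By Proposition \ref{P1}, (\ref{sel}) holds along any scheme with
$\xi_n=Q^{\pi_n}$ and $a_n=|\pi_n|^{1/2}$. Thus $\tau(Q^\pi,|\pi|^{1/2})$
converges in probability to $\Phi(Q)=\Theta(C)$. \qed

\section{Theorem \ref{T2} and Corollary \ref{C1}}

\subsection{The necessary conditions.}

Let $T$ be consistent on $\cI_s(\cC)$ along one scheme. Let $G$ be a
continuous Gaussian martingale with strictly increasing bracket, and $Y$ an
independent process, both starting at $0$. The convolution of a bounded Borel
function with a normal density is continuous. Hence, for fixed $G$ and $n$,
\begin{equation}\label{sm}
\mbox{$\E(T_n(G+Y))$ is continuous in the finite-dimensional laws of $Y$.}
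\end{equation}

\noindent{\it Step 1.} Let $Y$ be a PII in the model, with densities
$(b,c,F)$, and let $G$ be its continuous martingale part. Let $J^k$ be the
compensated sum of its jumps with size in $(1/(k+1),1/k]$. For
$z\in\{0,1\}^\N$ the process $X^z=G+\sum_kz_kJ^k$ is a PII in the model, and
$z\mapsto X^z_t$ is continuous in $L^2$. By (\ref{sm}), $z\mapsto\te(X^z)$ is
of class $1$.

Since $1/c$ is bounded, adding a bounded deterministic drift to $G$ leads to
an equivalent law. Also, with positive probability there is no jump above any
given size. So the law of $X^z$ is not singular to that of $G$ if $z$ is
eventually $0$, and is not singular to that of $Y$ if $z$ is eventually $1$.
Both sets of sequences are dense. By (\ref{ns}) and (B2), $\te(Y)=\te(G)$,
that is, $\te=\Theta(C)$.

\smallskip
\noindent{\it Step 2.} The map $C\mapsto\E(T_n(W\circ C))$ is continuous on
$\cC$, because the increments are non-degenerate Gaussian variables. It
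converges to $\Theta(C)$, and this gives (a).

\smallskip
\noindent{\it Step 3.} Let $s=2$. For $\gamma\in\cN(\cC)$ let $X^\gamma$ be
the symmetric PII with
$$\log\E\big(e^{iuX^\gamma_t}\big)=\int_{[0,t]\times[0,1]}
\frac{\cos(ux)-1}{x^2}\,\gamma(dr,dx),$$
the integrand being $-u^2/2$ at $x=0$. It is in $\cI_2(\cC)$, and its second
characteristic is $\gamma^0$. On the closed subset
$\{\gamma\geq p^{-1}dt\otimes\ep_0\}$ of $\cN(\cC)$, the process $X^\gamma$
has the law of $p^{-1/2}W$ plus an independent PII whose finite-dimensional
laws are continuous in $\gamma$. By (\ref{sm}), $\Theta(\gamma^0)$ is of class
$1$ on this subset. These subsets cover $\cN(\cC)$ as $p$ runs through the
positive integers, so (B1) gives (b).

\subsection{The sufficient conditions.}

We use the empirical characteristic function, as in \cite{JR}. With
$u=|\pi|^{-1/4}$ put
$$\widehat C^\pi=\sum_i\frac{2(1-\cos(u\De_iX))}{u^2}\,\ep_{t_i},\qquad
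e^\pi_t=\int\frac{2(1-\cos(ux))}{u^2}\,F_t(dx).$$
Since $u\geq1$, we have $1-\cos(ux)\leq2u^s\phi_s(x)$. Hence, using dominated
convergence for the second claim,
\begin{equation}\label{e}
0\leq e_t^\pi\leq4u^{s-2}F_t(\phi_s),\qquad
e^\pi_t\to0\quad\mbox{as }|\pi|\to0.
\end{equation}

\begin{lem}\label{L4} Under (H-$2$), the variables
$|\pi|^{-1/4}\,\|\widehat C^\pi-C-e^\pi dt\|$ are bounded in probability.
\end{lem}

\pf The integral of $1_{\{|b|+c+F(\phi_2)\leq p\}}$ with respect to $X$
coincides with $X-X_0$ with a probability which tends to $1$ as $p\to\infty$.
So we may assume that $b$, $c$ and $F(\phi_2)$ are bounded by a constant. Then
$$\psi_t=iub_t-\frac{u^2c_t}2+\int\big(e^{iux}-1-iu\ka(x)\big)F_t(dx)$$
satisfies $|\psi_t|\leq Ku^2$ and $-2u^{-2}\,{\rm Re}\,\psi_t=c_t+e^\pi_t$.

On $[t_{j-1},t_j]$ put $\zeta_t=\exp(iu(X_t-X_{t_{j-1}}))$. The process
$\zeta_t-\int_{t_{j-1}}^t\zeta_r\psi_r\,dr$ is a martingale, so
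$\E(|\zeta_t-1|^2)=2\E(1-{\rm Re}\,\zeta_t)\leq Ku^2\de_j$. It follows that
$$\frac{2(1-\cos(u\De_jX))}{u^2}=\int_{I_j}(c_r+e^\pi_r)\,dr+R_j+N_j,$$
where $R_j=-2u^{-2}\,{\rm Re}\int_{I_j}(\zeta_r-1)\psi_r\,dr$, the $N_j$ are
martingale differences, and
$$\E(|R_j|)\leq Ku\de_j^{3/2},\qquad
\E(N_j^2)\leq Ku^{-4}(u^2\de_j+u^4\de_j^2)\leq Ku^{-2}\de_j.$$
Therefore $\E(\|\widehat C^\pi-C-e^\pi dt\|)\leq
K(u|\pi|^{1/2}+u^{-1}+|\pi|)\leq K|\pi|^{1/4}$. \qed

\medskip
We apply Lemma \ref{L3} with $S=\cM$, $S_0=\cC$, $\Phi=\Theta$ and
$\xi_n=\widehat C^{\pi_n}$. By (\ref{e}) and Lemma \ref{L4}, $\xi_n\to C$ in
probability.

Let $s<2$. For $(\Gamma_{k,j})_j$ take the closures in $\cM$ of the sets given
by (B1), and put $a_n=|\pi_n|^{(2-s)/10}$. Then $\|\xi_n-C\|/a_n\to0$ in
probability, and (\ref{sel}) follows.

Let $s=2$ and fix $k$. By (B1), $\cN(\cC)$ is covered by closed sets
$G_j\subset\cN$ with $|\Theta(\gamma^0)-q_j|\leq2^{-k}$ on
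$G_j\cap\cN(\cC)$. For positive integers $p,r$ define the compact sets
$$\cN_p=\{\gamma:\gamma(dt\times[0,1])\leq p\,dt\},\qquad
\cN_{p,r}=\{\gamma\in\cN_p:\gamma([0,1]\times[0,1/r))=0\}.$$
For $(\Gamma_{k,j})_j$ we take an enumeration of the closed sets
$$G_{j,p,r}=\{\mu\in\cM:\ \mu\otimes\ep_0+\gamma\in G_j
\mbox{ for some }\gamma\in\cN_{p,r}\}.$$
Clearly $|\Theta-q_j|\leq2^{-k}$ on $G_{j,p,r}\cap\cC$.

We claim that for each $C\in\cC$ and each $p$ there are $j$, $r$ and $\eta>0$
such that
\begin{equation}\label{up}
0\leq e\leq p,\quad\int_0^1e_t\,dt\leq\eta\qquad\Rightarrow\qquad
C+e\,dt\in G_{j,p,r}.
\end{equation}
Indeed, $\bigcup_r\cN_{p,r}$ is dense in $\cN_p$, so
$\{\gamma\in\cN_p:\gamma^0=0\}$ is a dense $G_\delta$. It is covered by the
closed sets $\{\gamma\in\cN_p:C\otimes\ep_0+\gamma\in G_j\}$. By the Baire
category theorem one of these contains a non-empty open subset $U$ of $\cN_p$.
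Pick $r$ and $\gamma\in U\cap\cN_{p,r}$. The measure
$$(1-e_t/p)\,\gamma(dt,dx)+e_t\,dt\otimes\ep_0(dx)$$
is in $\cN_p$, and is within $2\eta$ of $\gamma$ in total variation. So it is
in $U$ if $\eta$ is small. Its first term is in $\cN_{p,r}$, and (\ref{up})
follows.

By (\ref{e}) and (\ref{up}), for almost all $\omega$ one of the sets
$G_{j,p,r}$ contains $C+e^{\pi_n}dt$ for all large $n$. Lemma \ref{L4} then
gives (\ref{sel}) with $a_n=|\pi_n|^{1/5}$. This ends the proof of Theorem
\ref{T2}. \qed

\subsection{Proof of Corollary \ref{C1}.}

Suppose that an estimator is consistent along some scheme. If $Y$ is a L\'evy
process, Step 1 above only involves L\'evy processes, so $\te=\Theta(c)$. Fix
$c>0$ and apply Step 3 to $\gamma=dt\otimes(c\,\ep_0+\mu)$. We see that
$\mu\mapsto\Theta(c+\mu(\{0\}))$ is of class $1$ on $\cM$. The set
$\{\mu:\mu(\{0\})=0\}$ is a dense $G_\delta$, so by (B2) it contains a
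continuity point $\mu$. As $a\downarrow0$ we have $\mu+a\ep_0\to\mu$, and
therefore $\Theta(c+a)\to\Theta(c)$.

Conversely, put $\widehat c=\widehat C^\pi([0,1])+|\pi|^{1/5}$. By (\ref{e})
and Lemma \ref{L4}, $\widehat c\to c$ in probability and
$\PP(\widehat c\geq c)\to1$. So $\Theta(\widehat c\,)$ is consistent if
$\Theta$ is right-continuous. \qed

\section{Theorem \ref{T3}}

\subsection{Hypothesis (G).}

\begin{lem}\label{LG} The two sets of laws described after Hypothesis (G)
satisfy it.
\end{lem}

\pf The semimartingale property is preserved by an absolutely continuous
change of measure. The conditional variation of a law is
$$\sup_{0=s_0<\dots<s_k=1}\E\Big(|X_1|+\sum_i
\big|\E(X_{s_i}-X_{s_{i-1}}\mid\cF_{s_{i-1}})\big|\Big),$$
for the canonical filtration. By \cite[Theorem 4]{MZ}, applied to paths which
are constant after time $1$, a sequence of laws with bounded conditional
variation has a subsequence which converges to the law of a quasimartingale.
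So the closure $\cQ_m$ of the set of laws with conditional variation at most
$m$ is a compact set of semimartingale laws. By (\ref{H2}), each
semimartingale law is equivalent to a member of some $\cQ_m$.

For the second example, let $\cQ_m$ be the set of laws with $|X_0|\leq m$ and
$$|\E(X_t-X_s\mid\cF_s)|\leq m(t-s),\qquad
\E((X_t-X_s)^2\mid\cF_s)\leq m(t-s)\qquad(s<t).$$
This set is relatively compact, as above. Since the processes are
equicontinuous in $L^2$, weak convergence of a sequence in $\cQ_m$ implies
finite-dimensional convergence. The first inequality passes to the limit by
uniform integrability, and the second by Fatou's lemma. So $\cQ_m$ is compact.
Under a law in $\cQ_m$, the Doob--Meyer theorem gives
$X_t=X_0+\int_0^tb'_rdr+M_t$ with $|b'|\leq m$ and
$d\langle M,M\rangle_t\leq m\,dt$. Thus $X$ is an It\^o semimartingale with
bounded $b$, $c$ and $F(\phi_2)$. Conversely, suppose that these three
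processes have bounded paths. Localize as in Lemma \ref{L4}, truncate $X_0$,
and delete the jumps bigger than $p$. The new process has its law in some
$\cQ_m$, and it coincides with $X$ with a probability which tends to $1$ as
$p\to\infty$. \qed

\subsection{Proof of Theorem \ref{T3}.}

We write $P(F)$ for $\E_P(F)$.

\smallskip
\noindent{\it Step 1.} Assume (a). With the grids (\ref{shift}) and an integer
$j\geq1$, put
$$F_n(x)=\int_0^1T\big(\pi^u_n,(x_t)_{t\in\pi_n^u}\big)^j\,du.$$
If $\rho(x^k,x)\to0$, every subsequence has a further subsequence which
converges almost everywhere and at time $1$. Hence $F_n$ is continuous on
$\D$. By consistency $P(F_n)\to P(\te^j)$ on $\cP$, so all the moments of
$\te$ are of class $1$. This gives (b). By (B2) the moments have a common
continuity point on each non-empty compact set, and this gives (c).

Conversely, each of (b) and (c) implies that both components of
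$$\Psi(P)=\big(P(\te),P(\te^2)\big)$$
are of class $1$ on every compact subset of $\cP$; for (c) use (B2). We deduce
(a) from this property.

\smallskip
\noindent{\it Step 2.} Let $\cR_m$ be the set of all laws $P$ such that
$P\leq mP'$ for some $P'\in\cQ_m$. It is contained in $\cP$. To see that it is
compact, embed $\D$ in a compact metric space, and let $P_k\leq mP'_k$. Along
a subsequence, $P'_k\to P'\in\cQ_m$, and $P_k$ converges on the compact space
to a measure bounded by $mP'$. This measure has a density with respect to
$P'$, so it is a law on $\D$, and the convergence also holds on $\D$.

By (B1) there are continuous maps $\Psi_j$ from $\cR=\bigcup_m\cR_m$ into
$[0,1]^2$ which converge pointwise to $\Psi$.

\smallskip
\noindent{\it Step 3.} We replace the $\Psi_j$ by expectations of continuous
functionals, following the separation argument of \cite{OR}. Let $\mathcal W$
be the set of all maps $P\mapsto(P(F),P(G))$, where $F$ and $G$ are Lipschitz
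on $\D$ and
$$0\leq F\leq1,\qquad F^2\leq G\leq1.$$
This set is convex. We claim that, for the uniform norm on $\cR_m$, it is at
distance $0$ from the convex hull of $\{\Psi_j:j\geq m\}$.

If not, the Hahn--Banach theorem gives a pair $\Lambda=(\Lambda_1,\Lambda_2)$
of finite signed measures on $\cR_m$, and $\eta>0$, such that
$\Lambda(w)\geq\Lambda(\Psi_j)+\eta$ for all $w\in\mathcal W$ and $j\geq m$.
By bounded convergence,
\begin{equation}\label{HB}
\Lambda(w)\geq\Lambda(\Psi)+\eta\qquad\mbox{for all }w\in\mathcal W.
\end{equation}
Now $\overline P=\int P\,(|\Lambda_1|+|\Lambda_2|)(dP)$ is a finite Borel
measure on $\D$. So there is a Lipschitz $F:\D\to[0,1]$ with
$\overline P(|F-\te|)<\eta/2$. For the element $w$ associated with $(F,F^2)$
we get $|\Lambda(w)-\Lambda(\Psi)|<\eta$. This contradicts (\ref{HB}), and the
claim is proved.

Choose an admissible pair $(F_m,G_m)$ whose map is within $1/m$ of that convex
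hull on $\cR_m$. Then
\begin{equation}\label{wk}
P(F_m)\to P(\te),\qquad P(G_m)\to P(\te^2)\qquad\mbox{for all }P\in\cR.
\end{equation}

\noindent{\it Step 4.} Let $P\in\bigcup_m\cQ_m$. If $P(\te)>0$, the law with
density $\te/P(\te)$ with respect to $P$ is in $\cR$. Applying (\ref{wk}) to
it gives $P(F_m\te)\to P(\te^2)$, and this is trivial if $P(\te)=0$. Hence
$$P\big((F_m-\te)^2\big)\leq P(G_m)-2P(F_m\te)+P(\te^2)\to0.$$
Convergence in probability is preserved by countable mixtures and by
absolutely continuous changes of measure. By (G), $F_m\to\te$ in probability
under every $P\in\cP$.

\smallskip
\noindent{\it Step 5.} Let $X^\pi$ be the step function equal to $X_{t_0}$ on
$[0,t_0)$, to $X_{t_{i-1}}$ on $[t_{i-1},t_i)$, and to $X_1$ at time $1$.
Under (\ref{H2}), the bound (\ref{osc}) and the Cauchy--Schwarz inequality
give
$$\E(\rho(X,X^\pi))\leq K|\pi|+\E\Big(\sum_i\de_iY_i^*\Big)\leq K|\pi|^{1/2}.$$
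So $|\pi|^{-1/4}\rho(X,X^\pi)\to0$ in probability for every semimartingale.
Put $F_0=0$, and let $m(\pi)$ be the largest $m\leq1/|\pi|$ for which the
Lipschitz constant of $F_m$ is at most $|\pi|^{-1/4}$. Then $m(\pi)\to\infty$
as $|\pi|\to0$. The estimator $F_{m(\pi)}(X^\pi)$ is continuous, and by Step 4
it converges in probability to $\te(X)$. \qed

\section{Theorem \ref{T4}}

\subsection{Proof of (i).}

Assume (\ref{H2}). By \cite[I.3.13]{JS} there is a predictable set whose
sections are Lebesgue null and carry the singular part of $C$. Splitting the
continuous part of $M$ along this set, and extending the space if necessary,
we get
$$X_t=X_0+\int_0^t\sigma_r\,dW_r+M'_t+A_t,\qquad\sigma=\sqrt c,$$
where $M'$ is a square-integrable martingale and $d[M',M']$ is singular.

For a process $Y$, let $\nabla Y$ be equal to $\De_iY/\sqrt{\de_i}$ on $I_i$
and to $0$ on $[0,t_0]$. The sum in (i) is $\int_0^1|\nabla X|^rdt$. Below,
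$L^p$ refers to $\PP\otimes dt$.

If $\mu\in\cM$ is singular, then $\sum_i(\de_i\,\mu(I_i))^{1/2}\to0$. Indeed,
take a compact null set which carries all but $\ep$ of the mass. The intervals
$I_i$ which meet it have a total length going to $0$, so the Cauchy--Schwarz
inequality bounds the upper limit by $\sqrt\ep$. By the Davis inequality and
dominated convergence,
$$\|\nabla(M'+A)\|_{L^1}\leq K\,\E\Big(\sum_i(\de_i\,\De_i[M',M'])^{1/2}\Big)
+|\pi|^{1/2}\,\E(v(A))\to0.$$
Since $\nabla(M'+A)$ is bounded in $L^2$, it goes to $0$ in $L^p$ for all
$p<2$. So we may assume that $X=\int\sigma\,dW$.

If $\sigma$ is a bounded adapted step process with deterministic times, the
result is the law of large numbers for the variables
$|\De_iW/\sqrt{\de_i}|^r$. In general, approximate $\sigma$ in $L^2$ by such a
process $\sigma'$. We conclude because
$\|\nabla\int(\sigma-\sigma')dW\|_{L^2}\leq\|\sigma-\sigma'\|_{L^2}$ for all
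grids. \qed

\subsection{Proof of (ii), (iii) and (iv).}

Fix a scheme. Let $\cM'$ be the set of all $\mu\in\cM$ with no atom in
$\{0\}\cup\bigcup_n\pi_n$, and for $\mu\in\cM'$ put
$$X^\mu_t=W_{t+\mu([0,t])}.$$
The law of $(X^\mu_t)_{t\in\pi_n}$ is continuous in $\mu\in\cM'$ for the total
variation distance. The set $Z$ of probability measures in $\cM'$ is a
$G_\delta$, hence Polish. By (B2), if a $[0,1]$-valued $\te$ has a consistent
estimator, then $\mu\mapsto\E(\te(X^\mu))$ has a continuity point in $Z$. Each
of the following three subsets of $Z$ is dense:
$$\begin{array}{l|ccc}
\mu&C_1&\int_0^1c_t\,dt&\mbox{paths}\\ \hline
Z_1:\mbox{ finitely supported}&1&1&\mbox{discontinuous}\\
Z_2:\mbox{ absolutely continuous}&2&2&\mbox{continuous}\\
Z_3:\mbox{ singular and atomless}&2&1&\mbox{continuous}
\end{array}$$

(ii) The table settles the cases of $C_1$ and of the two indicators. For
$r\geq2$, the integral $\int c_t^{r/2}dt$ equals $1$ on $Z_1$ and is at least
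$2$ on $Z_2$. For $r\leq2$, the sum $\sum|\De X_t|^r$ vanishes on $Z_2$. On
$Z_1$ it is at least $V^{r/2}$, where $V=\sum(\De X_t)^2$ satisfies $\E(V)=1$
and $\E(V^2)\leq3$. The Paley--Zygmund inequality gives
$\PP(V\geq1/2)\geq1/12$. In each case there is no continuity point.

\smallskip
(iii) With $g_0(x)=g(x)-\beta x$, the functional is
$$\Big(\alpha C_1+\sum_{t\leq1}f(\De X_t)\Big)+\int_0^1g_0(c_t)\,dt
+\Big((a-\alpha)C_1+\beta\int_0^1c_t\,dt\Big).$$
The first term is the limit in probability of $\sum_if(\De_iX)$ for every
semimartingale, by \cite[Theorem 2.2]{J}; see \cite[Theorem 3.3.1]{JP} for
irregular grids.

For the second term, the functions
$\mu\mapsto\int_0^1g_0\big(k\mu([t,t+1/k])\big)dt$ are continuous on $\cM$.
The arguments of $g_0$ are bounded in $L^1(dt)$, and they converge almost
everywhere to the density $\mu'$ of the absolutely continuous part of $\mu$.
Since $g_0(x)/x\to0$, the integrals converge to $\int_0^1g_0(\mu'_t)dt$. So
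the second term is estimable by Theorem \ref{T1}.

The third term is constant on each of $Z_1$, $Z_2$ and $Z_3$. The three
constants agree only if $\alpha=a$ and $\beta=0$, in which case the term
vanishes. This proves (iii).

\smallskip
(iv) The functions $p_n(\mu)=\PP(T_n(X^\mu)>3/2)$ are continuous on $\cM'$.
They converge to $1$ on the Polish space of atomless measures of mass bigger
than $1$. By the Baire category theorem there are a non-empty open set
$U\subset\cM$ and $n_0$ such that $p_n(\mu)\geq1/2$ for all $n\geq n_0$ and
all atomless $\mu\in U$. Atomless measures are dense, so this holds for all
$\mu\in U\cap\cM'$.

Choose a smooth positive function $w$ with $w_t\,dt\in U$. Let $N$ be a
Poisson random measure with intensity $kw_t\,dt$, independent of $W$, and put
$\mu=N/k$. Then $\mu\in\cM'$ a.s., and $\PP(\mu\in U)\geq1/2$ if $k$ is large.
The process $X^\mu$ has the law of a standard Brownian motion plus an
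independent compound Poisson process with intensity $kw_t$ and centered normal
jumps of variance $1/k$. For this process $C_1=1$, whereas
$\PP(T_n>3/2)\geq1/4$ for all $n\geq n_0$. \qed

\end{document}
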